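\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\PSH}{{\rm PSH}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Monge-Amp\`ere volumes and B\'ezout's theorem]{Monge-Amp\`ere volumes and B\'ezout's theorem on compact complex manifolds}
\author{Claude}
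\date{Autonomous unpublished manuscript}


\begin{abstract}
Guedj and Lu asked whether the Monge-Amp\`ere volumes of a Hermitian metric are bounded from above and from below. Xia and Zhang have recently shown that they can be unbounded.

We prove that both bounds nevertheless hold, on every compact complex manifold, for potentials which are logarithms of holomorphic maps with a fixed coefficient and a controlled remainder. We also bound the volume of the Lelong upper level sets of all $\omega$-plurisubharmonic functions, with no K\"ahler or bounded mass assumption, and we identify the upper volume with the asymptotic density of isolated poles.

The upper bounds come from a uniform finiteness theorem for multiplier ideals, proved by Noetherian induction.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold, all Monge-Amp\`ere measures in a given K\"ahler class have the same mass. This is the analytic form of B\'ezout's theorem. It underlies Demailly's bound for the volume of the sets along which a closed positive current has large Lelong numbers \cite{Dem92}, its refinements \cite{DV,SV}, and the mass concentration technique of \cite{DP04}.

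Let $X$ be a compact connected complex manifold of dimension $n$ and let $\omega$ be a Hermitian form. We use $dd^c=\frac{i}{2\pi}\partial\overline\partial$, write $\omega_u=\omega+dd^cu$, and normalize Lelong numbers by $\nu(\log|z|^2,0)=1$. Guedj and Lu \cite{GL22} introduced
$$
v_-(\omega)=\inf_u\int_X\omega_u^n,\qquad v_+(\omega)=\sup_u\int_X\omega_u^n,
$$
where $u$ runs over bounded $\omega$-plurisubharmonic ($\omega$-psh) functions. They asked whether one always has $0<v_-(\omega)\le v_+(\omega)<+\infty$, and proved it for surfaces and for the Fujiki class. The finiteness of $v_+(\omega)$, now called the \emph{bounded mass property}, has been further studied in \cite{AGL23,BGL}. Xia and Zhang \cite{XZ26} have shown that it fails on a Hopf threefold.

It is thus natural to ask whether any B\'ezout inequality holds on an arbitrary compact complex manifold. We show in this article that one does.

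\smallskip

We fix a finite covering of $X$ by charts $U_i$, each identified with the unit ball of $\C^n$ by coordinates which extend to a neighborhood of $\overline{U_i}$. Constants may depend on $X$, $\omega$ and this atlas. For an analytic set $Z\subset X$ we put
$$
\Vol(Z)=\sum_Y\int_Y\omega^{\dim Y},
$$
the sum being taken over the irreducible components $Y$ of all dimensions. An isolated point counts for $1$.

\begin{thmA}
Fix $A\ge1$, $m\ge 1$ and compact sets $L_i\subset U_i$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item Let $F_i:U_i\to\ell^2$ be nonzero holomorphic maps such that $|F_i|\le A|F_l|$ on $U_i\cap U_l$ for all $i,l$, and let $Z\subset X$ be their zero set. Then $\Vol(Z)\le C$ and
$$
\int_{L_i\setminus Z}(dd^c\log|F_i|^2)^p\wedge\omega^{n-p}\le C,\qquad 1\le p\le n.
$$
\item Let $u$ be a bounded $\omega$-psh function which can be written on each $U_i$ as $u=\frac1m\log|F_i|^2+v_i$, with $F_i:U_i\to\ell^2$ holomorphic and $\|v_i\|_{C^2(U_i)}\le A$. Then
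$$
C^{-1}\le\int_X(\omega+dd^cu)^n\le C.
$$
\end{enumerate}
\end{thmA}

Nothing is assumed about the number of components of the $F_i$, their degrees, or the oscillation of $u$. Functions of bounded oscillation were treated in \cite{GL22}. When the $F_i$ represent sections of one fixed vector bundle they vary in a finite dimensional space, and volume bounds can be obtained from flattening \cite{Hir75,Bar80}. No finite dimensional family is given here.

\smallskip

The first item applies to Demailly's approximations of an arbitrary $\omega$-psh function. This yields a qualitative form of the self-intersection inequality of \cite{Dem92} on every compact complex manifold. Set $E_c(u)=\{x\in X:\nu(u,x)\ge c\}$. Call $x$ an \emph{isolated pole} of $u$ if $\nu(u,x)>0$ and $u$ is locally bounded on a punctured neighborhood of $x$. Let $N(c)$ be the supremum, over $u\in\PSH(X,\omega)$, of the number of isolated poles of $u$ lying in $E_c(u)$.

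\begin{thmB}
\begin{enumerate}
\item Given $0<c'<c$, there is a constant $C$ such that every $u\in\PSH(X,\omega)$ admits an analytic set $Z$ with
$$
E_c(u)\subset Z\subset E_{c'}(u)\quad\text{and}\quad\Vol(Z)\le C.
$$
\item $N(c)$ is finite for all $c>0$, and $\lim_{c\to0}c^nN(c)=v_+(\omega)$.
\end{enumerate}
\end{thmB}

The bounded mass property therefore governs only the \emph{rate} in B\'ezout's theorem: it holds if and only if $N(c)=O(c^{-n})$. On the threefold of \cite{XZ26} one has $c^3N(c)\to+\infty$. We know of no earlier proof that $N(c)$ is finite there.

These statements are global. On the unit bidisc, the psh functions
$$
\log\big(|z_1|^2+|z_2^k-2^{-k}|^2\big),\qquad k\ge1,
$$
are bounded from above and dominate $\log|z_1|^2$, yet they have $k$ isolated poles with Lelong number $1$ in a fixed compact set. This is the mechanism behind the failure of the transcendental B\'ezout problem \cite{CS72}.

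\smallskip

Our main tool excludes this behavior on compact manifolds. If $\f$ is psh on a ball $U\subset\C^n$, we let $H(U,\f)$ be the Hilbert space of holomorphic functions with $\int_U|g|^2e^{-\f}dV<+\infty$, and $K_{U,\f}(x)=\sup_{\|g\|\le1}|g(x)|^2$ its Bergman kernel.

\begin{thmC}
Fix $A\ge0$ and compact sets $L_i\subset U_i$. There is a constant $C$ such that, for all psh functions $\f_i\not\equiv-\infty$ on $U_i$ satisfying $\f_i\le\f_l+A$ on $U_i\cap U_l$,
$$
\int_{L_i}K_{U_i,\f_i}\,e^{-\f_i}\,dV\le C .
$$
\end{thmC}

The proof shows that the multiplier ideals of these weights are locally generated by a bounded number of functions, with uniform $L^2$ estimates. Popovici has studied the generators of $\mathcal I(m\f)$, and the masses of Demailly's approximations, for a fixed weight as $m\to+\infty$ \cite{Pop08,Pop10}. We are in the opposite regime: $m$ is fixed and the weight is arbitrary.

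We argue with a sequence of weights. Their $L^2$ holomorphic functions converge to a coherent ideal. If this limit is not flat, we divide the defect of flatness by its size and obtain a strictly larger coherent ideal, so the process must stop. The compactness of $X$ guarantees that the normalized defect does not vanish in the limit. This scheme is inspired by Grauert's direct image theorem \cite{Gra60}, Douady's thesis \cite{Dou66}, and flatness over valuation rings \cite{RG71}.

The constants produced in this way are not effective. In particular we do not obtain the Demailly-P\u{a}un conjecture \cite{DP04}, which was proved under the bounded mass assumption in \cite{GL22}. Our estimates give no information on the growth of the masses as $m\to+\infty$.

\section{Bounded sequences of holomorphic functions}

In this section and the next one we fix a free ultrafilter on $\N$. The words ``for almost all $j$'', and all limits as $j\to+\infty$, refer to it. We write $a=O(b)$ if there is $C$ such that $|a_j|\le Cb_j$ for almost all $j$.

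\subsection{The sheaf $\cR$}

\begin{defi}
We let $\cR$ be the sheaf of rings on $X$ whose germs at $y$ are the uniformly bounded sequences $f=(f_j)$ of holomorphic functions on a neighborhood of $y$. Two sequences are identified if they agree on a neighborhood of $y$ for almost all $j$.
\end{defi}

The following facts are immediate:
\begin{itemize}
\item a section of $\cR$ over a compact set is represented by a single bounded sequence on a neighborhood of that set;
\item constant sequences give an inclusion $\cO\subset\cR$, and by Montel's theorem $\st f:=\lim_jf_j$ defines a morphism $\st:\cR\to\cO$, the convergence being locally uniform;
\item if $\fn$ is the kernel of $\st$, the elements of $1+\fn_y$ are invertible, so Nakayama's lemma applies to $\fn_y$.
\end{itemize}

An \emph{infinitesimal} is a sequence $\rho=(\rho_j)$ of nonnegative numbers with limit $0$. Either $\rho=0$ in $\cR$, or multiplication by $\rho$ is injective. We set
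$$
\cR_\rho:=\cR/\rho\cR .
$$
The morphism $\st$ descends to $\cR_\rho$, and we still write $\fn$ for its kernel.

A \emph{box} is a product of $2n$ compact intervals, possibly reduced to points, in a chart of $X$.

\begin{lem}\label{lem:acyclic}
If $Q$ is a box then $H^q(Q,\cR)=H^q(Q,\cR_\rho)=0$ for $q\ge1$, and $\cR(Q)\to\cR_\rho(Q)$ is onto.
\end{lem}

\begin{proof}
After refining and shrinking, a \v Cech class in $H^q(Q,\cR)$ is given by a bounded sequence of holomorphic cocycles on a finite Stein covering of a convex open neighborhood of $Q$. These cocycles are coboundaries by Cartan's Theorem B. By the open mapping theorem their primitives can be chosen uniformly bounded on a shrinking of the covering. Thus $H^q(Q,\cR)=0$. When $\rho\ne0$, the other assertions follow from the exact sequence $0\to\cR\xrightarrow{\rho}\cR\to\cR_\rho\to0$.
\end{proof}

\subsection{Perturbations of exact sequences}

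For a compact polycylinder $P$ we let $B=B(P)$ be the Banach algebra of continuous functions on $P$ which are holomorphic in its interior. We shall use Douady's theorem on privileged neighborhoods \cite[\S7]{Dou66} in the following form.

\begin{thm}\label{thm:douady}
Let $\cO^{r_2}\xrightarrow{a_2^0}\cO^{r_1}\xrightarrow{a_1^0}\cO^{r_0}$ be exact near $y$. Then $y$ has arbitrarily small neighborhoods which are compact polycylinders $P$, for which there exist bounded $\C$-linear maps $\sigma_1:B^{r_0}\to B^{r_1}$ and $\sigma_2:B^{r_1}\to B^{r_2}$ with
\begin{equation}\label{eq:split}
\sigma_1a_1^0+a_2^0\sigma_2=\id,\qquad \sigma_1a_1^0\sigma_1=\sigma_1,\qquad a_1^0\sigma_1a_1^0=a_1^0 .
\end{equation}
\end{thm}

Indeed, on a polycylinder privileged for the cokernel of $a_1^0$, the sequence of Banach spaces is exact and the images have closed complements. We call such a $P$ \emph{privileged}.

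\begin{lem}\label{lem:exact}
Let $a_1,a_2$ be matrices over $\cR_{\rho,y}$ with $a_1a_2=0$. Assume that $a_2^0=\st a_2$ and $a_1^0=\st a_1$ form an exact sequence. Then every $b\in\ker a_1$ can be written $b=a_2c$. If $\st b=0$, one can take $\st c=0$.
\end{lem}

\begin{proof}
Represent $a_1,a_2,b$ by bounded sequences near a privileged $P$, so small that $\|a_1a_2\|_P$ and $\|a_1b\|_P$ are $O(\rho)$. We omit the index $j$. The operators $T=\sigma_1a_1+a_2\sigma_2$ converge in norm to the identity of $B^{r_1}$. Hence
$$
b=e+a_2c,\qquad e:=\sigma_1a_1T^{-1}b,\qquad c:=\sigma_2T^{-1}b,
$$
with $\|c\|=O(\|b\|)$. Applying $a_1$ gives $\|a_1e\|=O(\rho)$. Since $e$ lies in the image of $\sigma_1$, \eqref{eq:split} yields
$$
e=\sigma_1a_1e+\sigma_1(a_1^0-a_1)e .
$$
The last term is $o(1)\|e\|$. Thus $\|e\|=O(\rho)$, as required.
\end{proof}

\subsection{Patching}

We now pass from germs to sections over a box, by Cartan's method of amalgamating resolutions. We need his matrix lemma with bounds \cite[Chapter III, \S1]{GR79}. Let a box be cut into two halves $Q',Q''$ with common face $Q_0$, and let $W_0$ be a neighborhood of $Q_0$. There are neighborhoods $W',W''$ of $Q',Q''$, with $W'\cap W''\subset W_0$, and a constant $C$ with the following property. Any holomorphic square matrix $g$ on $W_0$ with $\|g-\id\|$ small enough factors as $g=(g'')^{-1}g'$, where $g',g''$ are holomorphic on $W',W''$ and
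$$
\|g'-\id\|+\|g''-\id\|\le C\|g-\id\| .
$$

\begin{prop}\label{pro:patch}
Let $0\to\cO^{r_\ell}\xrightarrow{a^0_\ell}\cdots\xrightarrow{a^0_2}\cO^{r_1}\xrightarrow{a^0_1}\cO$ be exact near a box $Q$, and let $f$ be a row of sections of $\cR$ over $Q$ with $\st f=a_1^0$. Assume that at each $y\in Q$ there is a matrix $a_2$ over $\cR_y$ with
\begin{equation}\label{eq:syz}
\st a_2=a_2^0,\qquad fa_2\equiv0\bmod\rho .
\end{equation}
Then \eqref{eq:syz} has a solution over $\cR(Q)$. Moreover, any $g\in\cR(Q)$ whose germs belong to $f\cR^{r_1}+\rho\cR$ can be written $g=fb+\rho h$ with $b\in\cR(Q)^{r_1}$ and $h\in\cR(Q)$.
\end{prop}

\begin{proof}
By a \emph{lifting} over a box $Q'\subset Q$ we mean matrices $a_1=f,a_2,\dots,a_\ell$ over $\cR_\rho(Q')$ such that $a_ka_{k+1}=0$ and $\st a_k=a_k^0$. We set $a_{\ell+1}=0$.

\smallskip
\noindent{\it Step 1: properties of liftings.}
By Lemma \ref{lem:exact} a lifting is an exact sequence of sheaves. Lemma \ref{lem:acyclic} and descending induction on $k$ give $H^q(Q',\im a_k)=0$ for $q\ge1$. Hence the sequence of sections over $Q'$ is exact, and $\cR_\rho(Q')^{r_1}\to H^0(Q',\im f)$ is onto. It therefore suffices to construct a lifting over $Q$.

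Note also that if $z=a_kc$ over $Q'$ and $\st z=0$, we can arrange that $\st c=0$. Indeed $\st c=a_{k+1}^0e$ for some holomorphic $e$ by Theorem B of Cartan, and we replace $c$ by $c-a_{k+1}e$.

\smallskip
\noindent{\it Step 2: liftings exist near each point.}
The matrix $a_2$ is given by \eqref{eq:syz}. Suppose $a_k$ has been constructed for some $k\ge2$. The columns of $a_ka_{k+1}^0$ lie in $\ker a_{k-1}$ and are killed by $\st$. By Lemma \ref{lem:exact} we have $a_ka_{k+1}^0=a_kc$ with $\st c=0$, and we set $a_{k+1}=a_{k+1}^0-c$.

\smallskip
\noindent{\it Step 3: gluing.}
Let $a',a''$ be liftings over two halves $Q',Q''$ of a box, with common face $Q_0$. We construct square matrices $g_k$ over $\cR_\rho(Q_0)$ such that
$$
g_0=\id,\qquad g_1=\id,\qquad \st g_k=\id,\qquad a_k''g_k=g_{k-1}a_k' .
$$
Given $g_{k-1}$, with $k\ge2$, the matrix $g_{k-1}a'_k-a''_k$ is killed by $a''_{k-1}$ and by $\st$. By Step 1 it equals $a_k''c$ with $\st c=0$, and we take $g_k=\id+c$.

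Lift $g_k$ to $\cR(Q_0)$ and apply Cartan's lemma for almost all $j$. We get $g_k=(g_k'')^{-1}g_k'$, where $g_k',g_k''$ are defined over $Q',Q''$ and $\st g_k'=\st g_k''=\id$. For $k=0,1$ we take the identity. Then
$$
g_{k-1}'a_k'(g_k')^{-1}=g_{k-1}''a_k''(g_k'')^{-1}\quad\text{on }Q_0,
$$
so these matrices define a lifting over $Q'\cup Q''$.

\smallskip

If $Q$ had no lifting, repeated bisection would produce nested boxes without liftings shrinking to a point. This contradicts Step 2.
\end{proof}

\section{A finiteness theorem}

\subsection{Admissible ideals}

Let $W\subset X$ be open, and let $S=(S_j)$ be a sequence of nonempty subsets of $\cO(W)$ whose union is locally uniformly bounded. We denote by $\langle S\rangle\subset\cR|_W$ the ideal sheaf whose germs at $y$ are represented, on some neighborhood $W_y$, by sums
\begin{equation}\label{eq:sum}
\sum_{\alpha=1}^\infty b_{j,\alpha}\,g_{j,\alpha},\qquad g_{j,\alpha}\in S_j,\quad b_{j,\alpha}\in\cO(W_y),\quad \sup_j\sum_\alpha\sup_{W_y}|b_{j,\alpha}|<+\infty .
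\end{equation}

\begin{defi}
An ideal sheaf $\cM\subset\cR$ is \emph{admissible} if it is locally of the form $\langle S\rangle$.
\end{defi}

The goal of this section is the following result.

\begin{thm}\label{thm:finite}
On a compact complex manifold, every admissible ideal sheaf is locally generated by finitely many sections.
\end{thm}

The Noetherian induction will take place among the ideals $\st\cM\subset\cO$.

\begin{lem}\label{lem:coherent}
If $\cM=\langle S\rangle$ on $W$, then $\st\cM$ is generated by the functions $\st g$, where $g_j\in S_j$. In particular it is coherent.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of these functions. The ideal $J$ generated by $\Sigma$ is coherent by the strong Noetherian property \cite[Chapter II]{Dem12}, and $J\subset\st\cM$.

On any compact subset of $W$, the quantity $\sup_{g\in S_j}{\rm dist}(g,\Sigma)$ tends to $0$. Otherwise some sequence $g_j\in S_j$ would stay away from its own limit. A sum \eqref{eq:sum} is therefore within $o(1)$ of a sum $\sum b_{j,\alpha}s_{j,\alpha}$ with $s_{j,\alpha}\in\Sigma$. The sections of $J$ are closed under locally uniform convergence, so $\st\cM\subset J$.
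\end{proof}

\subsection{Approximate flatness}

\begin{defi}
Let $\rho$ be an infinitesimal, and let $\overline\cM$ be the image of $\cM$ in $\cR_\rho$. We say that $\cM$ is \emph{$\rho$-flat at $y$} if $\overline\cM_y$ is finitely generated and $\overline\cM_y\cap\fn_y=\fn_y\overline\cM_y$.
\end{defi}

This intrinsic condition can be tested on any choice of generators.

\begin{lem}\label{lem:criterion}
Let $f$ be a row of $r$ elements of $\cM_y$ such that $\st f$ generates $\st\cM_y$. Let $a_2^0$ be a matrix whose columns generate the relations of $\st f$. Then $\cM$ is $\rho$-flat at $y$ if and only if
\begin{itemize}
\item[(a)] $\cM_y\subset f\cR_y^r+\rho\cR_y$;
\item[(b)] there is a matrix $a_2$ over $\cR_y$ with $\st a_2=a_2^0$ and $fa_2\equiv0\bmod\rho$.
\end{itemize}
\end{lem}

\begin{proof}
We work in $\cR_{\rho,y}$. If $\cM$ is $\rho$-flat, then
$$
\overline\cM_y=(f)+\overline\cM_y\cap\fn_y=(f)+\fn_y\overline\cM_y ,
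$$
and Nakayama's lemma gives (a). The entries of $fa_2^0$ lie in $\overline\cM_y\cap\fn_y=\fn_y\cdot(f)$. Hence $fa_2^0=fc$ with $\st c=0$, and $a_2=a_2^0-c$ satisfies (b).

Conversely assume (a) and (b). If $\st(fb)=0$, then $\st b=a_2^0c$ for some $c$. Thus $fb=f(b-a_2c)$, and the entries of $b-a_2c$ lie in $\fn_y$.
\end{proof}

The next statement is the heart of the proof. It says that on a compact manifold the defect of flatness has a well defined order of magnitude.

\begin{prop}\label{pro:defect}
Let $\cM$ be an admissible ideal on $X$. There is an infinitesimal $\rho$ with the following properties.
\begin{enumerate}
\item $\cM$ is $\rho$-flat at every point. If $\rho=0$, then $\cM$ is locally generated by finitely many sections.
\item If $\cM$ is $\rho'$-flat at every point, then $\rho=O(\rho')$.
\item If $\rho\ne0$, the ideal $\cM':=\{h\in\cR:\rho h\in\cM\}$ is admissible, and locally $\cM=(f)+\rho\cM'$ for a finite family $f$ of sections of $\cM$.
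\item If $\rho\ne0$, then $\st\cM\subsetneq\st\cM'$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent{\it Step 1: construction of $\rho$.}
Set $J=\st\cM$ and fix $x\in X$. On a small neighborhood $W$ of $x$ we have $\cM=\langle S\rangle$. By Lemma \ref{lem:coherent} we may assume that $J|_W$ is generated by $a_1^0=\st f$, where $f$ is a row of $r\ge0$ sequences taken from $S$. We may also assume that $a_1^0$ extends to a finite free resolution $(a_k^0)$ of $\cO/J$ on $W$. We add the entries of $f_ja_2^0$ to $S_j$, which does not change $\langle S\rangle$.

Choose a box $Q\subset W$ and a privileged neighborhood $P\subset Q$ of $x$, with operators $\sigma_1,\sigma_2$ as in \eqref{eq:split}. The operators $T_j=\id+(f_j-a_1^0)\sigma_1$ on $B=B(P)$ converge to the identity. For almost all $j$ we set
$$
\tau_j=\sigma_1T_j^{-1},\qquad \pi_j=(\id-a_1^0\sigma_1)T_j^{-1}.
$$
These operators are uniformly bounded. From \eqref{eq:split} we get $T_ja_1^0\sigma_1=f_j\sigma_1$, and therefore
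\begin{equation}\label{eq:division}
g=f_j\,\tau_jg+\pi_jg\quad(g\in B),\qquad\qquad \pi_j\circ f_j\circ\sigma_1=0 .
\end{equation}
Put
$$
\delta_j=\sup_{g\in S_j}\|\pi_jg\|_P .
$$
If $g_j\in S_j$, then $\st g\in J(Q)=a_1^0\cO(Q)^r$, so that $\pi_jg_j\to(\id-a_1^0\sigma_1)\st g=0$. Hence $\delta$ is an infinitesimal.

We cover $X$ by the interiors of finitely many such polycylinders $P$, and let $\rho_j$ be the maximum of the corresponding numbers $\delta_j$.

Applying \eqref{eq:division} to each term of \eqref{eq:sum} shows that $\cM\subset(f)+\rho\cR$ in the interior of $P$. Define $a_2=a_2^0-\tau(fa_2^0)$, where $\tau$ acts on each entry of the row $fa_2^0$. Since $f_ja_2^0\to0$, we have
\begin{equation}\label{eq:a2}
\st a_2=a_2^0,\qquad fa_2=\pi(fa_2^0)\equiv0\bmod\rho .
\end{equation}
Lemma \ref{lem:criterion} now gives (1).

\smallskip
\noindent{\it Step 2: proof of (2).}
Assume that $\cM$ is $\rho'$-flat everywhere, and consider one of the chosen polycylinders $P\subset Q$. Conditions (a) and (b) of Lemma \ref{lem:criterion} hold for $\rho'$ at every point of $Q$. Proposition \ref{pro:patch} provides a matrix $a_2'$ over $\cR(Q)$ with $\|a_2'-a_2^0\|_P\to0$ and $\|fa_2'\|_P=O(\rho')$. By \eqref{eq:split} and \eqref{eq:division}, the operator $\pi f:B^r\to B$ satisfies
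$$
\pi f=\pi fa_2^0\sigma_2=\pi(fa_2')\sigma_2+\pi f\,(a_2^0-a_2')\sigma_2 .
$$
The last term is $o(1)\|\pi f\|$, so $\|\pi f\|=O(\rho')$.

Choose $g_j\in S_j$ with $\|\pi_jg_j\|_P\ge\delta_j/2$. By Proposition \ref{pro:patch} again, $g=fb+\rho'h$ with $b,h$ bounded on $Q$. Hence $\|\pi g\|_P=O(\rho')$, that is, $\delta=O(\rho')$. Taking the maximum over the polycylinders proves (2).

\smallskip
\noindent{\it Step 3: proof of (3).}
In the interior of $P$, let $S'_j$ consist of the entries of $f_j$ and of the functions $\rho_j^{-1}\pi_jg$, $g\in S_j$. These sets are uniformly bounded, and \eqref{eq:division} gives
$$
\cM=(f)+\rho\langle S'\rangle .
$$
In particular $\langle S'\rangle\subset\cM'$.

Conversely, let $h\in\cM'_y$ and write $\rho h=fb+\rho h_1$ with $h_1\in\langle S'\rangle_y$. Then $fb\equiv0\bmod\rho$. By \eqref{eq:a2} and Lemma \ref{lem:exact} we have $b=a_2c+\rho b'$, so that
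$$
h=\rho^{-1}\pi(fa_2^0)\,c+fb'+h_1\in\langle S'\rangle_y .
$$
Thus $\cM'=\langle S'\rangle$ in the interior of $P$, and (3) follows.

\smallskip
\noindent{\it Step 4: proof of (4).}
Clearly $J\subset\st\cM'$. Assume that equality holds. By (1), applied to $\cM'$, there is an infinitesimal $\eta$ such that $\cM'$ is $\eta$-flat everywhere. In the interior of $P$ the row $f$ lies in $\cM'$ and $\st f$ generates $\st\cM'$. Lemma \ref{lem:criterion} thus gives $\cM'\subset(f)+\eta\cR$, and therefore
$$
\cM\subset(f)+\rho\eta\cR .
$$
The entries of $\rho^{-1}fa_2$ belong to $\cM'$, so near each point $fa_2=\rho(fc+\eta h)$ for some $c,h$. The matrix $a_2-\rho c$ then satisfies condition (b) for $\rho\eta$. Hence $\cM$ is $\rho\eta$-flat at every point of $X$. Now (2) yields $\rho=O(\rho\eta)$, which is absurd.
\end{proof}

The compactness of $X$ enters in Step 4. The flatness needed on the whole box $Q$, and not only in the interior of $P$, is supplied by the other polycylinders of the covering.

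\begin{proof}[Proof of Theorem \ref{thm:finite}]
Set $\cM^{(0)}=\cM$, and $\cM^{(k+1)}=(\cM^{(k)})'$ as long as the infinitesimal $\rho^{(k)}$ attached to $\cM^{(k)}$ is nonzero. The coherent ideals $\st\cM^{(k)}$ increase strictly. On a compact manifold such a chain is finite, so $\rho^{(k)}=0$ for some $k$. Then $\cM^{(k)}$ is locally generated by finitely many sections. By Proposition \ref{pro:defect}(3) and descending induction, so is $\cM^{(0)}$.
\end{proof}

\subsection{Bergman kernels}

Multiplier ideals give rise to admissible ideals. The following uniform version of Nadel's generation lemma is obtained by extension from the diagonal, as in \cite{DEL00}. We write $D(y,s)$ for the polydisc with center $y$ and radius $s$.

\begin{lem}\label{lem:OT}
Let $U$ be the unit ball, $D(y,s)\subset U$, and let $\f$ be psh on $U$. Any holomorphic function $h$ on $D(y,s)$ with $\int_{D(y,s)}|h|^2e^{-\f}dV\le1$ can be written on $D(y,s/2)$ as
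$$
h=\sum_\alpha b_\alpha g_\alpha,\qquad \|g_\alpha\|_{H(U,\f)}\le1,\qquad\sum_\alpha\sup_{D(y,s/2)}|b_\alpha|\le C(n,s),
$$
with $b_\alpha$ holomorphic.
\end{lem}

\begin{proof}
The diagonal is a linear section of the bounded pseudoconvex domain $U\times D(y,s)$. By the Ohsawa-Takegoshi theorem \cite{OT87}, there is a holomorphic function $\tilde h(z,w)$ on this domain with $\tilde h(z,z)=h(z)$ and $\int|\tilde h|^2e^{-\f(z)}\le C(n)$. Write $\tilde h=\sum_\beta h_\beta(z)(w-y)^\beta$. The monomials are orthogonal, so
$$
\sum_\beta\|h_\beta\|^2_{H(U,\f)}\prod_{k=1}^n\frac{\pi s^{2\beta_k+2}}{\beta_k+1}\le C(n).
$$
The Cauchy-Schwarz inequality gives $\sum_\beta\|h_\beta\|(s/2)^{|\beta|}\le C(n,s)$. It remains to set $w=z$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that there are weights $(\f_{i,j})_i$, $j\in\N$, satisfying the hypothesis, and an index $i_0$ for which the integral over $L_{i_0}$ is at least $j$. Write $K_j$ for the Bergman kernel of $(U_{i_0},\f_{i_0,j})$.

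The integrals are unchanged if the same constant is added to all the weights $\f_{i,j}$ with a given $j$. We can thus assume that $\f_{i,j}\le0$ on compact subsets of the $U_i$ which cover $X$. Then $\f_{i,j}\le A$ on $U_i$ for all $i$ and $j$.

Let $\cM_y\subset\cR_y$ consist of the germs $h$ such that $\int_W|h_j|^2e^{-\f_{i,j}}dV=O(1)$ for some neighborhood $W\subset U_i$ of $y$. This does not depend on the chart $U_i\ni y$. Let $S_j$ be the unit ball of $H(U_i,\f_{i,j})$. These sets are locally uniformly bounded, because $\f_{i,j}\le A$. Minkowski's inequality and Lemma \ref{lem:OT} show that $\cM=\langle S\rangle$ on $U_i$. Hence $\cM$ is admissible.

Fix $x\in L_{i_0}$. By Theorem \ref{thm:finite} there are sections $f_1,\dots,f_r$ which generate $\cM$ near a compact neighborhood $W\subset U_{i_0}$ of $x$. Let $C_j\in[0,+\infty]$ be the best constant such that
$$
K_j\le C_j\sum_{k=1}^r|f_{k,j}|^2\quad\text{on }W .
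$$
We claim that $\lim_jC_j<+\infty$. Otherwise there are points $y_j\in W$, functions $g_j$ in the unit ball of $H(U_{i_0},\f_{i_0,j})$ and numbers $\lambda_j\to+\infty$ with
$$
|g_j(y_j)|^2>\lambda_j\sum_k|f_{k,j}(y_j)|^2
$$
for almost all $j$. At the point $y=\lim_jy_j$, however, the germ $g\in\cM_y$ is a combination of the $f_k$ with bounded coefficients. This proves the claim.

Since the $f_k$ are sections of $\cM$, we infer that $\int_WK_je^{-\f_{i_0,j}}dV=O(1)$. Finitely many such sets $W$ cover $L_{i_0}$, a contradiction.
\end{proof}

\section{Bounds on Monge-Amp\`ere volumes}

\subsection{A pointwise inequality}

For logarithms of holomorphic maps, the Monge-Amp\`ere measure is controlled by a single Bergman kernel. The proof follows the convexity method of Berndtsson and Lempert \cite{BL16}. It uses Berndtsson's theorem \cite{Ber06}: if $\phi(t,z)$ is psh on $\C\times U$, with $U$ pseudoconvex, then $\log K_{U,\phi(t,\cdot)}(z)$ is psh or identically $-\infty$.

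\begin{lem}\label{lem:pointwise}
Let $U$ be the unit ball, let $F:U\to\ell^2$ be holomorphic with $\inf_U|F|>0$, and set $\psi=\log|F|^2+\log(1+|z|^2)$. Then
$$
(dd^c\psi)^n\le(n+1)\,K_{U,(n+1)\psi}\,e^{-(n+1)\psi}\,dV .
$$
\end{lem}

\begin{proof}
We have $\psi=\log|\Phi|^2$ with $\Phi=F\otimes(1,z)$. Fix $x\in U$. Let $\Phi^\perp$ be the component of $\Phi$ orthogonal to $\Phi(x)$, and put
$$
G=\log\frac{|\Phi^\perp|^2}{|\Phi|^2}\le0 .
$$
Let $h$ be the positive Hermitian form with matrix $(\partial^2\psi/\partial z_k\partial\bar z_l)(x)$. Then $e^{G(x+\zeta)}=h(\zeta)+O(|\zeta|^3)$. Moreover the Cauchy-Schwarz inequality for $F$ gives
\begin{equation}\label{eq:G}
e^{G(z)}\ge1-\frac{|1+\langle z,x\rangle|^2}{(1+|z|^2)(1+|x|^2)}\ge\frac{|z-x|^2}{4}.
\end{equation}

The function
$$
\phi_t=(n+1)\max\big(\psi,\ \log|\Phi^\perp|^2-{\rm Re}\,t\big)
$$
is psh in $(t,z)$, and $\phi_0=(n+1)\psi$. By Berndtsson's theorem,
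$$
\kappa(t):=\log K_{U,\phi_t}(x)+nt
$$
is a convex function of the real variable $t$. For $t\ll0$ we have $\phi_t=(n+1)\psi$ on a ball centered at $x$ whose radius is a fixed multiple of $e^{t/2}$. The mean value inequality shows that $\kappa$ is bounded from above as $t\to-\infty$. Hence $\kappa$ is nondecreasing.

Testing with a constant function gives $K_{U,\phi_t}(x)\ge(\int_Ue^{-\phi_t}dV)^{-1}$. We substitute $z=x+e^{t/2}\zeta$. Dominated convergence applies by \eqref{eq:G}, and as $t\to-\infty$,
$$
e^{-nt}\int_Ue^{-\phi_t}dV\longrightarrow e^{-(n+1)\psi(x)}\int_{\C^n}\frac{dV(\zeta)}{\max(1,h(\zeta))^{n+1}}
=e^{-(n+1)\psi(x)}\,\frac{(n+1)\pi^n}{n!\,\det h}.
$$
Thus $e^{\kappa(0)}$ is at least the inverse of the right-hand side. Since $(dd^c\psi)^n=\frac{n!}{\pi^n}\det h\,dV$ at $x$, the lemma follows.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem A(1)]
Enlarging the $L_i$, we may assume that they cover $X$. For $\eta>0$ set
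$$
w_{i,\eta}=\log(|F_i|^2+\eta^2),\qquad\psi_i=w_{i,\eta}+\log(1+|z|^2),
$$
where $z$ denotes the coordinates of $U_i$. On overlaps $\psi_i\le\psi_l+\log(2A^2)$. We apply Lemma \ref{lem:pointwise} to the map $(F_i,\eta)$, and Theorem C to the weights $(n+1)\psi_i$. On each compact subset of $U_i$, this bounds the mass of $(dd^c\psi_i)^n$ independently of $\eta$ and of the maps $F_i$. Expanding the $n$-th power, we obtain the same kind of bound for
$$
(dd^cw_{i,\eta})^p\wedge\omega^{n-p},\qquad1\le p\le n .
$$

Let $T_p$ be a weak limit of $(dd^cw_{i,\eta})^p$ as $\eta\to0$. It is a closed positive current on $U_i$, with uniformly bounded mass on compact subsets. It equals $(dd^c\log|F_i|^2)^p$ outside $Z$, which gives the second inequality.

We now use standard facts from \cite[Chapter III]{Dem12}. Away from the components of $Z$ of codimension less than $p$, the current $(dd^c\log|F_i|^2)^p$ is well defined. It coincides there with $T_p$, by continuity along decreasing sequences. Its Lelong number at a point of $Z$ is at least $\nu(\log|F_i|^2,\cdot)^p\ge1$. Siu's decomposition then gives $T_p\ge\sum_Y[Y]$, where $Y$ runs over the components of $Z\cap U_i$ of codimension $p$. Summing over $p$ and $i$ bounds $\Vol(Z)$.
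\end{proof}

The upper bound in Theorem A(2) follows at once. Indeed $|F_i|\le e^{mA}|F_l|$ on overlaps, the $F_i$ have no zeros, and $0\le\omega_u\le C\omega+\frac1m dd^c\log|F_i|^2$.

\subsection{Lower bound}

The lower bound does not require Theorem C. We use the modified comparison principle of Ko{\l}odziej and Nguyen \cite[Theorem 0.2]{KN15}, see also \cite{GL22}. It provides $s_0>0$, depending only on $\omega$, such that for all bounded $\omega$-psh functions $u,v$,
\begin{equation}\label{eq:KN}
\int_\Omega\omega_{v/2}^n\le2\int_\Omega\omega_u^n,\qquad\Omega=\Big\{u-\frac v2<\inf_X\Big(u-\frac v2\Big)+s_0\Big\}.
\end{equation}

\begin{proof}[End of the proof of Theorem A(2)]
As above we may assume that the $L_i$ cover $X$. Multiplying the $F_i$ by a common constant, we normalize $u$ by $\min_Xu=u(x)=0$, with $x\in L_i$. Write $F=F_i$, so that $e^{-mA}\le|F(x)|^2\le e^{mA}$. Put
$$
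q=|z-z(x)|^2+|F-F(x)|^2,\qquad D=\{q<s^2\}\subset U_i .
$$
If $s>0$ is small enough, depending only on $m$, $A$ and the fixed data, then $D\Subset U_i$ and $u<\min(1,s_0)$ on $D$. The psh function $\log q$ has an isolated pole at $x$ with Lelong number $1$. The Lelong-Jensen formula therefore gives
$$
\int_D(dd^cq)^n=s^{2n}\int_D(dd^c\log q)^n\ge s^{2n}.
$$
Since $|F|^2=e^{m(u-v_i)}$, we have on $D$
$$
dd^cq\le C\,(\omega+\omega_u+i\partial u\wedge\overline\partial u).
$$

Let $\chi(t)=\frac t2+\frac14(e^{-t}-1)$. On $[0,+\infty)$ we have $\frac14\le\chi'\le\frac12$ and $\chi''=\frac14e^{-t}$. Hence $v=2\chi(u)$ is $\omega$-psh, and on $D$
$$
\omega_{v/2}=(1-\chi'(u))\,\omega+\chi'(u)\,\omega_u+\frac{\chi''(u)}{2\pi}\,i\partial u\wedge\overline\partial u\ \ge\ C^{-1}dd^cq
$$
for a larger constant $C$. Moreover $0\le u-v/2\le u$, so the set $\Omega$ in \eqref{eq:KN} contains $D$. We conclude that $2\int_X\omega_u^n\ge C^{-n}s^{2n}$.
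\end{proof}

\section{Lelong upper level sets}

\subsection{A B\'ezout inequality}

We apply Theorem A to Demailly's approximations \cite{Dem92}. Recall that if $\f$ is psh on a ball $U$ and the components of $F:U\to\ell^2$ form an orthonormal basis of $H(U,\f)$, then
\begin{equation}\label{eq:demailly}
\nu(\f,x)-n\le\ord_xF\le\nu(\f,x),\qquad x\in U .
\end{equation}

\begin{proof}[Proof of Theorem B(1)]
Choose $m$ with $m(c-c')\ge n+1$, and an integer $k\ge 0$ with
$$
mc'\le k+1\le mc-n .
$$
Fix $\Lambda$ such that $\omega\le\Lambda\,dd^c|z|^2$ on each $U_i$. For $u\in\PSH(X,\omega)$, the functions $\f_i=m(u+\Lambda|z|^2)$ are psh, and $\f_i\le\f_l+m\Lambda$ on overlaps. Let $F_i:U_i\to\ell^2$ be given by an orthonormal basis of $H(U_i,\f_i)$, and let
$$
F_i^{(k)}=(\partial^\beta F_i)_{|\beta|\le k}.
$$

Let $U_i'\Subset U_i$ be concentric balls which still cover $X$. We claim that $|F_l^{(k)}|\le A|F_i^{(k)}|$ on $U_i'\cap U_l'$, with $A$ independent of $u$. Take $y\in U_i'\cap U_l'$ and $h$ in the unit ball of $H(U_l,\f_l)$. The point $y$ is the center of a polydisc of fixed radius in $U_i\cap U_l$, on which $\int|h|^2e^{-\f_i}$ is uniformly bounded. By Lemma \ref{lem:OT}, $h=\sum b_\alpha g_\alpha$ near $y$, with $g_\alpha$ in the unit ball of $H(U_i,\f_i)$. We have $|\partial^\beta g_\alpha(y)|\le|\partial^\beta F_i(y)|$. Leibniz's rule and the Cauchy estimates for the $b_\alpha$ thus bound all derivatives of $h$ at $y$ of order at most $k$ by $C|F_i^{(k)}(y)|$. Taking the supremum over $h$ proves the claim.

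Theorem A(1), applied to the atlas $(U_i')$, shows that the zero set $Z$ of the maps $F_i^{(k)}$ satisfies $\Vol(Z)\le C$, with $C$ independent of $u$. Now $Z=\{x:\ord_xF_i\ge k+1\}$, and \eqref{eq:demailly} gives $E_c(u)\subset Z\subset E_{c'}(u)$.
\end{proof}

\subsection{Counting isolated poles}

We first observe that the whole volume of a ball can be converted into poles.

\begin{lem}\label{lem:poles}
Let $r,c>0$, and let $d\ge1$ be an integer with $dc<r^2$. There is a psh function on $\{|z|<r\}$, equal to $|z|^2$ near the boundary, which has $d^n$ isolated poles with Lelong number $c$.
\end{lem}

\begin{proof}
Fix $\lambda$ with $dc<\lambda<r^2$. Let $w_0=|z|^2$ for $|z|^2\ge\lambda$, and $w_0=\lambda+\lambda\log(|z|^2/\lambda)$ for $|z|^2\le\lambda$. This function is psh. Set
$$
h_\eta=c\log\sum_{k=1}^n|z_k^d-\eta^d|^2-M ,
$$
where $M$ is so large that $h_0<w_0$ on $\{|z|^2=\lambda\}$. Since $h_0=dc\log|z|^2+O(1)$ and $dc<\lambda$, we have $h_0>w_0$ on a small sphere $\{|z|=r'\}$. For small $\eta>0$ both inequalities hold for $h_\eta$, and its $d^n$ poles lie in $\{|z|<r'\}$. The required function equals $h_\eta$ for $|z|\le r'$, $\max(h_\eta,w_0)$ for $r'\le|z|\le\sqrt\lambda$, and $w_0$ elsewhere.
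\end{proof}

\begin{proof}[Proof of Theorem B(2)]
An isolated pole of $u$ lying in $E_c(u)$ is an isolated point of the set $Z$ given by (1) with $c'=c/2$. Hence $N(c)<+\infty$.

\smallskip

We next show that $c^nN(c)\le v_+(\omega)$. Let $x$ be such a pole, and let $\theta$ be a smooth function near $x$ with $\gamma:=dd^c\theta-\omega\ge0$. Set $u_t=\max(u,-t)$. Since $u$ is locally bounded on a punctured neighborhood of $x$, the measures $\omega_{u_t}^n$ converge near $x$, as $t\to+\infty$, to
$$
\sum_{k=0}^n(-1)^k\binom nk\big(dd^c(u+\theta)\big)^{n-k}\wedge\gamma^k ,
$$
see \cite[Chapter III]{Dem12}. The terms with $k\ge1$ put no mass on $x$, while the term with $k=0$ puts mass at least $c^n$. Summing over the poles and using $\int_X\omega_{u_t}^n\le v_+(\omega)$ gives the inequality.

\smallskip

For the converse, recall that $v_+(\omega)$ is also the supremum of $\int_X\omega_\f^n$ over smooth functions $\f$ with $\omega_\f>0$ \cite{GL22}. Fix such a $\f$ and $\e\in(0,1)$. Every point has centered coordinates in which $\omega_\f=dd^c|z|^2$ at the origin. By Vitali's covering theorem there are finitely many disjoint closed coordinate balls $\{|z|\le r_\alpha\}$, whose complement has $\omega_\f^n$-measure less than $\e$, and on which
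$$
\omega_\f\ge(1-\e)\,dd^c|z|^2,\qquad\omega_\f^n\le(1+\e)(dd^c|z|^2)^n .
$$
In particular $(1+\e)\sum_\alpha r_\alpha^{2n}\ge\int_X\omega_\f^n-\e$.

For small $c$, let $d_\alpha$ be the largest integer with $d_\alpha c<(1-\e)r_\alpha^2$. Let $w_\alpha$ be given by Lemma \ref{lem:poles}, with Lelong number $c/(1-\e)$. The function equal to $\f+(1-\e)(w_\alpha-|z|^2)$ on the $\alpha$-th ball, and to $\f$ elsewhere, is $\omega$-psh. It has $\sum_\alpha d_\alpha^n$ isolated poles with Lelong number $c$. Therefore
$$
\liminf_{c\to0}c^nN(c)\ge(1-\e)^n\sum_\alpha r_\alpha^{2n}\ge\frac{(1-\e)^n}{1+\e}\Big(\int_X\omega_\f^n-\e\Big).
$$
We let $\e\to0$ and take the supremum over $\f$.
\end{proof}

\begin{thebibliography}{AGL23}

\bibitem[AGL23]{AGL23} D.~Angella, V.~Guedj, C.~H.~Lu, \emph{Plurisigned hermitian metrics}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[Bar80]{Bar80} D.~Barlet, \emph{Majoration du volume des fibres g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement}, S\'eminaire Lelong-Skoda 1978/79, Lecture Notes in Math. 822, Springer, 1980.

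\bibitem[Ber06]{Ber06} B.~Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem[BL16]{BL16} B.~Berndtsson, L.~Lempert, \emph{A proof of the Ohsawa-Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem[BGL]{BGL} S.~Boucksom, V.~Guedj, C.~H.~Lu, \emph{Volumes of Bott-Chern classes}, arXiv:2406.01090.

\bibitem[CS72]{CS72} M.~Cornalba, B.~Shiffman, \emph{A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DEL00]{DEL00} J.-P.~Demailly, L.~Ein, R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. 48 (2000), 137--156.

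\bibitem[DP04]{DP04} J.-P.~Demailly, M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[DV]{DV} D.~T.~Do, D.-V.~Vu, \emph{Volume of components of Lelong upper-level sets}, arXiv:2301.05960.

\bibitem[Dou66]{Dou66} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem[Gra60]{Gra60} H.~Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).

\bibitem[GR79]{GR79} H.~Grauert, R.~Remmert, \emph{Theory of Stein spaces}, Grundlehren Math. Wiss. 236, Springer, 1979.

\bibitem[GL22]{GL22} V.~Guedj, C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes}, Algebr. Geom. 9 (2022), 688--713.

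\bibitem[Hir75]{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

\bibitem[KN15]{KN15} S.~Ko{\l}odziej, N.~C.~Nguyen, \emph{Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015), 141--158.

\bibitem[OT87]{OT87} T.~Ohsawa, K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[Pop08]{Pop08} D.~Popovici, \emph{Regularization of currents with mass control and singular Morse inequalities}, J. Differential Geom. 80 (2008), 281--326.

\bibitem[Pop10]{Pop10} D.~Popovici, \emph{Effective local finite generation of multiplier ideal sheaves}, Ann. Inst. Fourier 60 (2010), 1561--1594.

\bibitem[RG71]{RG71} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[SV]{SV} S.~Su, D.-V.~Vu, \emph{Volumes of components of Lelong upper level sets II}, arXiv:2404.14058.

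\bibitem[XZ26]{XZ26} M.~Xia, K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}

\end{document}
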